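\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\com}{\mathbb{C}}
\newcommand{\Za}{\mathbb{Z}_a}
\newcommand{\B}{\mathcal{B}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\hD}{\widehat{D}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\fr}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\eu}{eu}

\begin{document}

\title{Hurwitz-Hodge integrals via principal parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A formula of Johnson, Pandharipande, and Tseng equates double Hurwitz
numbers with linear Hodge integrals over moduli spaces of cyclic
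admissible covers. We prove the formula in full generality without
relative stable maps, virtual localization, or topological recursion.
The $a^{th}$ root of a Hurwitz cover is determined by its principal
parts, and the principal parts which occur are counted by a weighted
B\'ezout theorem. All degenerations are controlled by one inequality for
Euler characteristics. The accompanying vanishing theorem and the
extension to abelian groups follow. For $a=1$, the argument is a short
proof of the ELSV formula.
\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{Cyclic covers}
Fix an integer $a\geq 1$. An {\em admissible $\Za$-cover} of a stable
pointed complex curve $C$ is a possibly disconnected nodal curve $D$
with a $\Za$-action and an identification $D/\Za=C$. The nodes of $D$
are exactly the points over the nodes of $C$, and the action is free
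away from the nodes and markings. Suppose a point on a branch of $D$ has
stabilizer of order $e$. The {\em monodromy} at the point is the
generator of the stabilizer which rotates the tangent line by
$\exp(2\pi i/e)$. The two branches at a node must have opposite
monodromies.

Let $h\in \Za^{\,k}$ have sum $0$, and let $2g-2+k>0$. The covers of
genus $g$ curves with monodromies $h$ at the $k$ markings form a
nonsingular proper Deligne-Mumford stack
$$\Mbar_{g,h}(\B\Za)$$
of dimension $3g-3+k$, in which the covers of nonsingular curves are
dense \cite{ACV,AV}. No further moduli theory will be needed. We view
nonsingular stacks as complex orbifolds, take cohomology with rational
coefficients, and always count an object $x$ with weight $1/|\Aut(x)|$.

\subsection{Hodge classes}
Let $U$ be the representation of $\Za$ with character
$$\phi(h)=\exp(2\pi i h/a).$$
A meromorphic function $s$ on $D$ is an {\em eigenfunction} if
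$h^*s=\phi(h)s$ for all $h\in\Za$. A superscript $\phi$ will denote the
corresponding eigenspace in any sheaf or cohomology group.

The Hodge bundle $\bE^U$ has as fiber the $U$-summand\footnote{The
element $h$ acts on forms by $(h^{-1})^*$. The rank of $\bE^U$ is then
as in \cite{JPT}.} of $H^0(D,\omega_D)$. By Serre duality, the fiber of
the dual bundle is $H^1(D,\sO_D)^\phi$. Let $\lambda^U_i=c_i(\bE^U)$.
The first Chern classes of the cotangent lines to $C$ at the markings
are denoted by $\bar\psi$.

\subsection{Hurwitz numbers}
Let $\nu$ and $\mu$ be partitions of $d\geq 1$, let
$$r=2g-2+\ell(\nu)+\ell(\mu),$$
and fix a set $U_r\subset\com^*$ of $r$ points. The {\em double Hurwitz
number} $H_g(\nu,\mu)$ counts the maps $f:C\to\proj^1$ from nonsingular
connected curves of genus $g$ with zeros of orders $\nu$, poles of
orders $\mu$, simple branching over $U_r$, and no other branching. The
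choice of $U_r$ is immaterial.

\subsection{Formula for $\Za$}
Let $\mu=(\mu_1,\ldots,\mu_\ell)$ be a partition of $d\geq 1$, and let
$$\gamma=(\gamma_1,\ldots,\gamma_n),\qquad 1\leq\gamma_i\leq a-1,
\qquad n\geq 0.$$
Write $|\gamma|=\sum_i\gamma_i$. We always assume the {\em parity}
condition $d\equiv|\gamma| \pmod a$. The vector $\gamma$ is {\em
bounded} if $\gamma_i+\gamma_j\leq a$ for all $i\neq j$. Let
$$\ell_0=n+\frac{d-|\gamma|}{a},\qquad r=2g-2+\ell_0+\ell.$$
If $d\geq|\gamma|$, we complete $\gamma$ to a partition
$\gamma_+=(\gamma_1,\ldots,\gamma_n,a,\ldots,a)$ of $d$. The length of
$\gamma_+$ is $\ell_0$.

Consider covers with monodromy $\gamma_i$ at markings $p_1,\ldots,p_n$
and monodromy $-\mu_j$ at markings $q_1,\ldots,q_\ell$. Define
$$I_g(\gamma,\mu)=\int_{\Mbar_{g,\gamma-\mu}(\B\Za)}
\frac{\sum_{i\geq 0}(-a)^i\lambda_i^U}
{\prod_{j=1}^\ell(1-\mu_j\bar\psi_j)}\ ,$$
where $\bar\psi_j$ is taken at $q_j$. In the unstable cases, the
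conventions of \cite{JPT} read
\begin{equation}\label{conv}
I_0(\gamma,\mu)=\frac{1}{ad^2}\ \text{ if } n+\ell=1,\qquad
I_0(\gamma,\mu)=\frac{1}{ad}\ \text{ if } n+\ell=2.
\end{equation}
Our purpose is to give a simple proof of the main result of Johnson,
Pandharipande, and Tseng.

\begin{thm}[\cite{JPT}]\label{main}
If $\gamma$ is bounded and $d\geq|\gamma|$, then
\begin{multline*}
H_g(\gamma_+,\mu)=\\
\frac{r!}{|\Aut(\gamma)|\,|\Aut(\mu)|}\
a^{1-g-\frac{|\gamma|}{a}+\sum_{j=1}^\ell\fr{\frac{\mu_j}{a}}}
\prod_{j=1}^\ell
\frac{\mu_j^{\fl{\frac{\mu_j}{a}}}}{\fl{\frac{\mu_j}{a}}!}
\cdot I_g(\gamma,\mu).
\end{multline*}
\end{thm}

Here $\fl{\,\cdot\,}$ and $\fr{\,\cdot\,}$ are the integer and
fractional parts, and the automorphisms of $\gamma$ and $\mu$ are the
permutations of equal entries. The case $a=1$ is the ELSV formula
\cite{ELSV}.

Two proofs of Theorem \ref{main} are known to us. The original proof
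\cite{JPT} extends the method of \cite{FP,GV1}. It rests on the moduli
space of relative stable maps to an orbifold line, its virtual class,
the branch morphism of \cite{FP}, and relative virtual localization
\cite{GP,GV2}. The second proof passes through the infinite wedge,
topological recursion, and Chiodo's formula. It was given for
$\gamma=\emptyset$ in \cite{DLPS,LPSZ}, and extended to all $\gamma$,
bounded or not, by deforming the spectral curve in \cite{BDKLM}.

We return instead to the principal parts used in \cite{ELSV} for $a=1$.
A Hurwitz cover $f$ is recorded by the principal parts of the
eigenfunction $s=f^{1/a}$. The existence of $s$ and the positions of the
branch points of $f$ are weighted homogeneous conditions on the
principal parts, and Theorem \ref{main} is B\'ezout's count of the
solutions. The only tools are the cohomology of line bundles on curves,
Euler characteristics of surfaces, and the Thom isomorphism.

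The main difficulty in \cite{ELSV} is the comparison of the closure of
the Hurwitz space with the larger locus of all principal parts of
functions on nodal curves. We never form the closure. The components and
multiplicities of the larger locus play no role, and the branch map
there is only required to be continuous.

When there are no solutions, the same count yields the vanishing theorem.

\begin{thm}[\cite{JPT}]\label{van}
The integral $I_g(\gamma,\mu)$ is $0$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\gamma$ is bounded and $d<|\gamma|$,
\item[(ii)] $d<\ell_0$.
\end{enumerate}
\end{thm}

The equations are set up in Section \ref{pp} and the solutions are
counted in Section \ref{count}. The three unstable cases of Theorem
\ref{main} are treated in Section \ref{unst}.

\subsection{Abelian $G$}
Let $R$ be an irreducible representation of a finite abelian group $G$.
Then $R$ is the pull-back of $U$ by a surjection $G\to\Za$ for some $a$.
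Let $K$ be the kernel, and let $x\in G$ map to $1$.

A conjugacy class of the wreath product $K_d=K^d\rtimes\Sigma_d$ is a
partition of $d$ with an element of $K$ attached to each part. Fix a
class
$$\overline\mu=\{(\mu_1,\kappa_1),\ldots,(\mu_\ell,\kappa_\ell)\}$$
for which the vector $-\overline\mu=(\kappa_j-\mu_jx)_{j}\in G^\ell$ has
sum $0$. In particular, $a$ divides $d$. Let $\gamma=\emptyset$. The
number $H_{g,K}(\emptyset_+(ax),\overline\mu)$ counts the principal
$K_d$-bundles on $\com^*\setminus U_r$ whose associated degree $d$ cover
is connected and whose monodromies at $0$, at $\infty$, and at the points
of $U_r$ are
$$\{(a,-ax),\ldots,(a,-ax)\},\qquad \overline\mu,\qquad
\{(2,0),(1,0),\ldots,(1,0)\}.$$

\begin{thm}[\cite{JPT}]\label{ab}
We have
\begin{multline*}
H_{g,K}(\emptyset_+(ax),\overline\mu)=\\
\frac{r!}{|\Aut(\overline\mu)|}\
a^{1-g+\sum_{j=1}^\ell\fr{\frac{\mu_j}{a}}}
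\prod_{j=1}^\ell
\frac{\mu_j^{\fl{\frac{\mu_j}{a}}}}{\fl{\frac{\mu_j}{a}}!}
\int_{\Mbar_{g,-\overline\mu}(\B G)}
\frac{\sum_{i\geq0}(-a)^i\lambda_i^R}
{\prod_{j=1}^\ell(1-\mu_j\bar\psi_j)}\ .
\end{multline*}
\end{thm}

The moduli space and the classes $\lambda_i^R$ are defined as for $\Za$.
Unstable integrals are given by \eqref{conv} with $|G|$ in place of $a$.

\subsection{Attributions}
The shape of the principal parts, their weights, the rational tails, and
the obstruction in the dual Hodge bundle all come from \cite{ELSV} in
the case $a=1$. See \cite{D} for a functorial treatment. Counting covers
by the homogeneity of the branch map goes back to Lyashko, Looijenga
\cite{L}, and Arnold \cite{A}. Away from $0$, our branch divisor is that
of \cite{FP,GV1}, where a general branch divisor is also used to exclude
degenerate curves. The inequality of Lemma \ref{ineq} over $0$
corresponds to Lemma 3 of \cite{JPT}, but is proven differently. Lemma
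\ref{bez} is a form of the localization principle of \cite{AB}. The
deduction of Theorem \ref{ab} from Theorem \ref{main} in Section
\ref{abel} follows \cite{JPT} and is included for completeness. No
result of these papers is assumed.

\section{Principal parts}\label{pp}

\subsection{Rational tails}
In Sections \ref{pp} and \ref{count}, we assume $2g-2+n+\ell>0$.

Consider a point on a branch of an admissible cover $D$ with monodromy
$h$ of order $e$. Let $z$ be a local coordinate on which the stabilizer
acts linearly, so $z^e$ is a coordinate on $C$. A Laurent series in $z$
is an eigenfunction for the stabilizer exactly when its exponents $k$
satisfy
\begin{equation}\label{cong}
\frac{k}{e}\equiv\frac{h}{a}\pmod 1.
\end{equation}
Hence, if $s$ is an eigenfunction which is not identically $0$ on the
branch, the order of the function $s^a$ on $C$ is congruent to $h$ modulo
$a$.

Let $e_j$ be the order of $\mu_j$ in $\Za$, and let $m_j=e_j\mu_j/a$.
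Let $X$ be the moduli space of covers in $\Mbar_{g,\gamma-\mu}(\B\Za)$
together with a point $\tilde q_j\in D$ over each $q_j$. The map
\begin{equation}\label{etale}
X\to\Mbar_{g,\gamma-\mu}(\B\Za)
\end{equation}
is finite and \'etale of degree $\prod_j a/e_j$. The tangent line $T_j$
to $D$ at $\tilde q_j$ has first Chern class $-\bar\psi_j/e_j$. Let $T$
be the total space of $\bigoplus_j T_j$ over $X$, with points
$(D,t_1,\ldots,t_\ell)$.

Pull back the universal cover to $T$. For each $j$, blow up the locus of
points over $q_j$ in the fibers where $t_j=0$. We obtain a family of
nodal curves with $\Za$-action,
$$\pi:\hD\to T.$$
Let $Q_j\subset\hD$ be the proper transform of the reduced preimage of
$q_j$.

Explicitly, take a coordinate $z$ as above at $\tilde q_j$ and write
$t_j=t\,\partial/\partial z$. Then $\hD$ and $Q_j$ are locally given by
$$zw=t,\quad w\in\proj^1,\qquad\text{and}\qquad w=\infty.$$
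If $t_j\neq0$, the curve is unchanged near $\tilde q_j$. If $t_j=0$, a
rational {\em tail} with coordinate $w$ is attached at $w=0$. Another
choice of $z$ multiplies $w$ by a function equal to $1$ along $z=0$.
Therefore the leading term of $w$ at $Q_j$ and the coordinate $w$ on the
tail are canonical.

The quotient $\hC=\hD/\Za$ is a family of connected nodal curves of
genus $g$, obtained from $C$ by attaching a tail at $q_j$ whenever
$t_j=0$. We move the marking $q_j$ to the image of $Q_j$. Apart from
stability, $\hD\to\hC$ is an admissible cover with the same monodromies
as before. The symbols $\hD$ and $\hC$ are used also for the fibers.

\subsection{The obstruction}
Let $Q=\sum_jQ_j$ and $\Pi=\sum_jm_jQ_j$. The inclusion
$\sO(-Q)\subset\sO(\Pi)$ on $\hD$ yields a connecting homomorphism
$$\delta:\ \pi_*\big(\sO(\Pi)/\sO(-Q)\big)^\phi\ \longrightarrow\
V=R^1\pi_*\sO(-Q)^\phi.$$
Every connected component of every fiber meets $Q$, so $\sO(-Q)$ has no
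sections on the fibers. Hence $V$ is a vector bundle and $\delta$
commutes with base change.

The source of $\delta$ is the vector bundle of principal parts, with
constant terms included. Let $P\to T$ be the affine subbundle on which
all $\ell$ leading coefficients equal $1$. By \eqref{cong}, a point of a
fiber of $P$ is an $\ell$-tuple of polynomials
\begin{equation}\label{S}
S_j(w)=w^{m_j}+\sum_{k=1}^{\fl{\mu_j/a}}b_{jk}\,w^{m_j-ke_j}.
\end{equation}

View $\delta$ as a section of the pull-back of $V$ to $P$, and let
$$Z\subset P$$
be the zero scheme. By the long exact sequence, a point of $Z$ is a
point of $T$ together with an eigenfunction $s\in H^0(\hD,\sO(\Pi))$ with
leading coefficients $1$. The same description holds for families over
any base. The function $s^a$ descends to a degree $d$ map
$$f:\hC\to\proj^1$$
with a pole of order $\mu_j$ at each $q_j$ and no other poles. Since
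$\gamma_i\neq0$, we have $f(p_i)=0$.

Let $\xi\in\com^*$ act on $T$ by $t_j\mapsto\xi^{1/m_j}t_j$.\footnote{To
make sense of fractional weights, replace $\com^*$ by a finite cover.}
The action lifts to the blow-up $\hD$, fixing $z$ and multiplying $w$ by
$\xi^{1/m_j}$. We let $\xi$ act on principal parts and on $V$ by
transport followed by multiplication by $\xi$. Then $P$ is preserved,
$\delta$ is equivariant, and $f$ is multiplied by $\xi^a$. The weights of
the coordinates on the fibers of $P\to X$ are
$$\text{wt}(t_j)=\frac1{m_j},\qquad
\text{wt}(b_{jk})=\frac{ke_j}{m_j}=\frac{ka}{\mu_j}\ .$$
All are positive. We identify $X$ with the fixed locus $t=b=0$ and
denote the normal bundle by $N$. Equivariant Euler classes on $X$ will be
written with the equivariant parameter set to $1$.

\begin{lemma}\label{classes}
We have $\dim P-\rk V=r$. On $X$,
$$\eu(V)=\sum_{i\geq0}(-1)^i\lambda_i^U,\qquad
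\eu(N)=\prod_{j=1}^\ell\Bigg(
\frac{1-\frac{\mu_j}{a}\bar\psi_j}{m_j}
\prod_{k=1}^{\fl{\mu_j/a}}\frac{ka}{\mu_j}\Bigg).$$
\end{lemma}

\begin{proof}
On a nonsingular fiber, the eigenfunctions vanishing on $Q$ form a line
bundle on $C$. By \eqref{cong}, the $a^{th}$ power of a local generator
vanishes to order $\gamma_i$ at $p_i$, to order $a-a\fr{\mu_j/a}$ at
$q_j$, and nowhere else. By Riemann-Roch,
$$\rk V=g-1+\frac{|\gamma|}{a}+\ell-\sum_j\fr{\frac{\mu_j}a}.$$
Subtracting from $\dim P=3g-3+n+2\ell+\sum_j\fl{\mu_j/a}$ leaves $r$.

Over $X$, the sheaf $\sO(-Q)$ has degree $-1$ on each tail and hence no
cohomology there. So the fiber of $V$ is $H^1(D,\sO_D(-Q'))^\phi$, with
weight $1$, where $Q'\subset D$ is the set of points over the $q_j$. In
the exact sequence
$$0\to H^0(\sO_D)^\phi\to H^0(\sO_{Q'})^\phi\to V\to(\bE^U)^\vee\to0,$$
the first two bundles are trivial on each component of $X$, by
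evaluation at the points $\tilde q_j$. The formula for $\eu(V)$ follows.

Since $w$ is canonical on the tails, so are the coordinates $b_{jk}$ over
$t=0$. Thus $N$ is an extension of $\bigoplus_jT_j$ by trivial line
bundles of weights $ka/\mu_j$. Finally,
$\eu(T_j)=1/m_j-\bar\psi_j/e_j$.
\end{proof}

\subsection{Euler characteristics}
Fix a point of $Z$. For $Y\subset\hC$, let $Y^\circ$ be the complement in
$Y$ of the nodes of $\hC$.

Let $Y$ be a connected component of a fiber $f^{-1}(c)$ with
$c\in\com$. Then $Y$ is a nonsingular point, a node, or a union of
components of $C$. Let $d_Y\geq1$ be the sum of the orders of $f-c$ on
the nonconstant branches meeting $Y$. The numbers $d_Y$ sum to $d$ over
each fiber. Define
$$k_Y=\begin{cases}
\ d_Y & \text{if } c\neq0,\\[4pt]
\ \dfrac{d_Y}{a}+\displaystyle\sum_{p_i\in Y}
\Big(1-\frac{\gamma_i}{a}\Big) & \text{if } c=0,
\end{cases}
\qquad\quad \beta_Y=k_Y-\chi(Y^\circ).$$

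\begin{lemma}\label{ineq}
We have $\chi(Y^\circ)\leq1\leq k_Y$, so $\beta_Y\geq0$. Moreover:
\begin{enumerate}
\item[(i)] If $c\neq0$ and $\beta_Y\leq1$, then $Y$ is a nonsingular
point and $d_Y=\beta_Y+1$.
\item[(ii)] If $c=0$, $\beta_Y=0$, and $\gamma$ is bounded, then $Y$ is a
nonsingular point. We have $d_Y=\gamma_i$ if $Y=p_i$, and $d_Y=a$ if $Y$
is unmarked.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $k_Y>0$. The monodromies sum to $0$ on each irreducible component
of $\hC$ and at each node. If $c=0$, then \eqref{cong} implies
$$d_Y\equiv\sum_{p_i\in Y}\gamma_i\pmod a.$$
So $k_Y$ is always an integer, and $k_Y\geq1$.

For a nonsingular point $\chi(Y^\circ)=1$, and for a node
$\chi(Y^\circ)=0$. If $Y$ is a curve of arithmetic genus $g_Y$ meeting
the rest of $\hC$ in $v\geq1$ points, then
$\chi(Y^\circ)=2-2g_Y-v\leq1$. In the last case, the stability of $C$
also gives
\begin{equation}\label{stab}
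\chi(Y^\circ)<\#\{\,i \mid p_i\in Y\,\}.
\end{equation}

If $c\neq0$, then $Y$ carries no markings. A node has
$\beta_Y=d_Y\geq2$, and a curve has $\beta_Y\geq2$ by \eqref{stab}. Part
(i) follows.

In part (ii), $k_Y=\chi(Y^\circ)=1$. By boundedness, two markings on $Y$
would force $k_Y>1$. So $Y$ carries at most one marking, and is not a
curve by \eqref{stab}. Hence $Y$ is a nonsingular point, and the equation
$k_Y=1$ determines $d_Y$.
\end{proof}

\subsection{The branch map}
To a point of $Z$, we associate the effective divisor
$$\br(f)=\sum_Y\beta_Y\,[f(Y)]$$
on $\com$. The sum of $k_Y$ over a fiber $f^{-1}(c)$ is $d$ if $c\neq0$
and $\ell_0$ if $c=0$. For an open disk $\Delta\subset\com$, or for
$\Delta=\com$, the additivity of the Euler characteristic therefore
gives
\begin{equation}\label{disk}
\deg\big(\br(f)|_\Delta\big)+\chi\big(f^{-1}(\Delta)^\circ\big)=
\begin{cases}\ d&\text{if }0\notin\Delta,\\
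\ \ell_0&\text{if }0\in\Delta.\end{cases}
\end{equation}
Since $\chi(f^{-1}(\com)^\circ)=2-2g-\ell$, the total degree is $r$. We
obtain a map
$$\br:Z\to\Sym^r(\com)=\com^r.$$
The coordinates on $\com^r$ are the elementary symmetric functions, so
$\br$ is equivariant for the weights $a,2a,\ldots,ra$.

\begin{lemma}\label{cont}
The map $\br$ is continuous, and $\br^{-1}(0)=X$ as sets.
\end{lemma}

\begin{proof}
Given a point of $Z$, choose small disjoint disks $\Delta$ about $0$ and
the points of $\br(f)$. By Lemma \ref{ineq}, $f$ is an unramified
covering near each circle $\partial\Delta$. At nearby points of $Z$, the
surface $f^{-1}(\Delta)$ therefore changes only by the smoothing of some
nodes. In $f^{-1}(\Delta)^\circ$, a smoothing replaces two punctured
disks by an annulus and so preserves $\chi$. By \eqref{disk}, the degree
of $\br(f)$ in each disk is unchanged. As the divisors are effective of
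degree $r$, continuity follows.

Suppose $\br(f)=r[0]$. By Lemma \ref{ineq}, $f$ is an unramified covering
over $\com^*$. The normalization of a nonconstant component of $\hC$ is
then rational with a single zero and a single pole, and no other point of
it is marked or lies over a node. By stability, such a component is a
tail. Hence $f$ contracts $C$ to $0$, and all $t_j$ vanish. On each tail,
the node is the only zero of $f$, so $S_j=w^{m_j}$. Conversely, at a
point of $X$, the function $s$ is $0$ on $D$ and a monomial on each tail,
so $\br(f)=r[0]$.
\end{proof}

\subsection{Hurwitz covers}
We regard the set $U_r$ as a point of $\Sym^r(\com)$.

\begin{lemma}\label{fiber}
Let $\gamma$ be bounded. If $d<|\gamma|$, then $\br^{-1}(U_r)$ is empty.
If $d\geq|\gamma|$, the weighted number of points of $\br^{-1}(U_r)$ is
$$|\Aut(\gamma)|\,|\Aut(\mu)|\,H_g(\gamma_+,\mu)\prod_{j=1}^\ell\mu_j.$$
At each of them, $\delta$ is transverse to the zero section and $\br$ is
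a local biholomorphism.
\end{lemma}

\begin{proof}
Suppose $\br(f)=U_r$. By Lemma \ref{ineq}, $\hC$ is nonsingular, $f$ is
simply branched over $U_r$ and unbranched over the rest of $\com^*$, and
the zeros of $f$ have orders $\gamma_1,\ldots,\gamma_n,a,\ldots,a$. So
$d\geq|\gamma|$, there are no tails, and $f$ is counted by
$H_g(\gamma_+,\mu)$.

Conversely, take such a cover $f:C\to\proj^1$. The points $p_i$ and $q_j$
can be labelled in $|\Aut(\gamma)|\,|\Aut(\mu)|$ ways. The pair $(D,s)$
is determined up to unique isomorphism as the normalization of the curve
$s^a=f$, and has the required monodromies by \eqref{cong}. There are
$a/e_j$ choices for $\tilde q_j$. Since $t_j^{m_j}$ must be the leading
coefficient of $s$ at $\tilde q_j$, there are then $m_j$ choices for
$t_j$. The count follows from $am_j/e_j=\mu_j$.

Near such a point, the $r$ simple critical points of $f$ persist, and
their values are holomorphic functions on $Z$ which define $\br$. Since
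the tangent space $\ker(d\delta)$ of $Z$ has dimension at least $r$, with
equality only if $\delta$ is transverse, both remaining claims follow if
$d\br$ is injective on $\ker(d\delta)$.

A vector in the kernel is a first order deformation of $(D,t,s)$ with
constant critical values. Near each point of $D$, the deformed function
is $z^{-k}$ or $c+z^k$ in a suitable coordinate $z$, with $c$ constant
and with any marking at $z=0$. Indeed, the orders of the poles are fixed,
the orders of the zeros over the $p_i$ are the least permitted by
\eqref{cong}, the other zeros of $s$ are simple, and the Morse lemma
applies at the remaining critical points. The deformation of
$s:D\to\proj^1$ is therefore locally trivial. Local trivializations over
$\proj^1$ are unique, because no nonzero vector field annihilates $s$.
Hence they glue and commute with $\Za$. So $(D,s)$ is constant, then so
is each $t_j$, and the vector is $0$.
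\end{proof}

\section{The B\'ezout count}\label{count}

\subsection{Weighted B\'ezout theorem}
The following result is purely topological. Let $X$ be a compact complex
orbifold. Let $P\to X$ be a holomorphic fiber bundle with a fiberwise
$\com^*$-action which, locally on $X$, is a representation with positive
weights. Identify $X$ with the fixed locus, and let $N$ be the normal
bundle. Let $Z$ be the zero locus of an equivariant holomorphic section
$\delta$ of an equivariant vector bundle $V$ on $P$, and let
$r=\dim P-\rk V$.

\begin{lemma}\label{bez}
Let $F:Z\to\com^r$ be continuous and equivariant for the weights
$a,2a,\ldots,ra$, with $F^{-1}(0)=X$. Let $c\in\com^r$. Suppose $\delta$
is transverse to the zero section and $F$ is a local biholomorphism at
every point of $F^{-1}(c)$. Then
$$\sum_{y\in F^{-1}(c)}\frac1{|\Aut(y)|}=
r!\,a^r\int_X\frac{\eu(V)}{\eu(N)}\ .$$
\end{lemma}

\begin{proof}
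Let $\Omega\subset P$ be a relatively compact open neighborhood of $X$.
Choose $\epsilon>0$ with $|F|\geq\epsilon$ on $Z\cap\partial\Omega$. As
$\xi$ decreases from $1$ to $0$, every point of $Z\setminus\Omega$ flows
through $\partial\Omega$ while $|F|$ decreases. Hence $|F|\geq\epsilon$
on $Z\setminus\Omega$. After moving $c$ by the action, we may assume
$|c|<\epsilon$.

Extend $F$ continuously to $P$ by Tietze's theorem, and make the
extension $S^1$-equivariant by averaging. The bundle $W=V\oplus\com^r$
has rank $\dim P$. The sections
$$\Phi_u=(\delta,\,F-uc),\qquad 0\leq u\leq1,$$
vanish only in $\Omega$. The pull-back of the Thom class of $W$ by
$\Phi_u$ therefore has compact support, and its integral over $P$ is
independent of $u$.

For $u=1$, the integral is the weighted sum of the indices of the zeros.
In local coordinates $(x,v)$ at a zero with $\delta=v$, the homotopy
$(v,F(x,\theta v)-c)$ for $0\leq\theta\leq1$ keeps the zero isolated and
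joins $\Phi_1$ to a local biholomorphism. Every index is $1$, and we
obtain the left side.

The section $\Phi_0$ is $S^1$-equivariant and vanishes only on $X$. It
pulls back the equivariant Thom class of $W$ to a class in
$H^*_{S^1}(P,P\setminus X)$. By the Thom isomorphism, the latter class is
the product of the Thom class of $N$ with some
$$\alpha\in H^{2\dim X}_{S^1}(X).$$
So the integral for $u=0$ is $\int_X\alpha$. Restriction to $X$ gives
$$\alpha\cdot\eu(N)=\eu(W)=r!\,a^r\eu(V),$$
and $\eu(N)$ is invertible since the weights are nonzero.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Lemmas \ref{classes}, \ref{cont}, and \ref{fiber}, we may apply Lemma
\ref{bez} with $F=\br$ and $c=U_r$. Let
$$A=r!\,a^r\prod_{j=1}^\ell
\frac{(\mu_j/a)^{\fl{\mu_j/a}}}{\fl{\mu_j/a}!}$$
be the product of the weights on $\com^r$ divided by the product of the
weights of the $b_{jk}$. By Lemma \ref{classes},
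\begin{equation}\label{rhs}
\begin{split}
r!\,a^r\int_X\frac{\eu(V)}{\eu(N)}
&=A\prod_jm_j\int_X\frac{\sum_i(-1)^i\lambda^U_i}
{\prod_j\big(1-\frac{\mu_j}a\bar\psi_j\big)}\\
&=A\prod_j\mu_j\cdot a^{-(3g-3+n+\ell)}\,I_g(\gamma,\mu).
\end{split}
\end{equation}
In the second step, we have used the degree of \eqref{etale} and rescaled
the classes of complex degree $i$ by $a^i$. Comparison with the count of
Lemma \ref{fiber} yields
\begin{equation}\label{final}
|\Aut(\gamma)|\,|\Aut(\mu)|\,H_g(\gamma_+,\mu)=
A\,a^{-(3g-3+n+\ell)}\,I_g(\gamma,\mu).
\end{equation}
The total exponent of $a$ on the right is
$$r-\sum_j\fl{\frac{\mu_j}a}-(3g-3+n+\ell)=
1-g-\frac{|\gamma|}a+\sum_j\fr{\frac{\mu_j}a},$$
so \eqref{final} is the formula of Theorem \ref{main}. The stable cases
are proven. \qed

\subsection{Proof of Theorem \ref{van}}
If $n\leq1$, parity implies $d\geq|\gamma|$ and hence $d\geq\ell_0$. So
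only stable cases occur. By Lemma \ref{bez} and \eqref{rhs}, we need only
show that $\br^{-1}(U_r)$ is empty. In case (i), Lemma \ref{fiber}
applies. In case (ii), $f^{-1}(0)$ has at most $d$ connected components,
each with $\chi(Y^\circ)\leq1$. Thus $0$ always occurs in $\br(f)$, with
multiplicity at least $\ell_0-d>0$. \qed

\section{Unstable cases}\label{unst}
We prove \eqref{final} for $g=0$ and $n+\ell\leq2$. The argument is the
same, but now $X$ is a point, $V=0$, and $P=Z$ is a vector space.

Let $f$ be a Hurwitz cover with labelled poles, and let $e=e_1$. The
normalization of $s^a=f$ is branched over at most two points of $C$ and
consists of $a/e$ rational components. On any one of them, $s$ can be
written in terms of the polynomials \eqref{S}:
\begin{enumerate}
\item[(i)] If $(n,\ell)=(1,1)$, then $s=S_1(w)$ with $w=0$ over $p_1$.
\item[(ii)] If $(n,\ell)=(0,1)$, then $s=S_1(w)$ with $b_{11}=0$.
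\item[(iii)] If $(n,\ell)=(0,2)$, then $s=S_1(w_1)+S_2(w_2)$ on the curve
$w_1w_2=t$ in $\proj^1\times\proj^1$. If $a$ divides $\mu_2$, the
constant term of $S_2$, which has weight $1$, is omitted.
\end{enumerate}
The component and the coordinates can be chosen in
$\frac ae\prod_jm_j$ ways. The latter number is $d$ in cases (i) and
(ii), and $\mu_1m_2$ in case (iii).

Let $P$ be the space of the free coefficients $b_{jk}$, together with
$t\in\com$ in case (iii). The weight of $t$ is
$$\frac1{m_1}+\frac1{m_2}=\frac{d}{\mu_1m_2}\ .$$
Every point of $P$ defines a map $f=s^a$ on the quotient of the curve by
the $e^{th}$ roots of unity, which act on $w_1$ and $w_2$ by inverse
characters in case (iii). No component is contracted, so Lemma \ref{ineq}
and the continuity of $\br$ hold without appeal to stability.

If $\br(f)=r[0]$, each component has a single zero and a single pole, and
any node lies over $0$. The normal forms then force all coordinates on
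$P$ to vanish. Over the divisors consisting of $r$ distinct nonzero
points, the points of $P$ are Hurwitz covers and $\br$ is holomorphic. By
Sard's theorem, we may choose $U_r$ to be a regular value.

By Lemma \ref{bez}, the number of points of $\br^{-1}(U_r)$ in the three
cases is
$$A,\qquad \frac ad\,A,\qquad\frac{\mu_1m_2}{d}\,A.$$
After dividing by the number of choices, we find that
$|\Aut(\mu)|\,H_0(\gamma_+,\mu)$ is
$$\frac Ad,\qquad\frac{aA}{d^2},\qquad\frac Ad$$
respectively. By \eqref{conv}, these are the values required by
\eqref{final}. The proof of Theorem \ref{main} is complete. \qed

\section{Abelian groups}\label{abel}

\subsection{Degrees}
Let $\Gamma$ be a finite abelian group. Consider principal
$\Gamma$-bundles on a punctured nonsingular curve of genus $g$ with
prescribed monodromies of sum $0$ at the punctures. Such a bundle is
specified by arbitrary monodromies along $2g$ standard loops, and has
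automorphism group $\Gamma$. The weighted number of bundles is therefore
$|\Gamma|^{2g-1}$. By the same description, the map
$$\rho:\Mbar_{g,-\overline\mu}(\B G)\to\Mbar_{g,-\mu}(\B\Za),
\qquad D\mapsto D/K,$$
has degree $|K|^{2g-1}$ over every component.

\subsection{Proof of Theorem \ref{ab}}
The map $\rho$ preserves the classes $\bar\psi_j$. Since
$H^1(D,\sO_D)^K=H^1(D/K,\sO_{D/K})$, we also have
$\rho^*\lambda_i^U=\lambda_i^R$. The integral in Theorem \ref{ab} is
thus
$$|K|^{2g-1}I_g(\emptyset,\mu).$$
In the unstable cases, the same evaluation holds by definition.

A principal $K_d$-bundle is equivalent to a degree $d$ covering together
with a principal $K$-bundle on the covering space. The element of $K$
attached to a cycle is the monodromy of the $K$-bundle at the
corresponding puncture. Given a cover counted by $H_g(\emptyset_+,\mu)$,
the elements $\kappa_j$ can be assigned to the poles in
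$|\Aut(\mu)|/|\Aut(\overline\mu)|$ ways. The prescribed monodromies have
sum $\sum_j\kappa_j-dx=0$. Hence
$$H_{g,K}(\emptyset_+(ax),\overline\mu)=
|K|^{2g-1}\,\frac{|\Aut(\mu)|}{|\Aut(\overline\mu)|}\,
H_g(\emptyset_+,\mu),$$
and Theorem \ref{ab} follows from Theorem \ref{main} with
$\gamma=\emptyset$. \qed

\end{document}
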